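\documentclass[11pt,oneside]{article}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\hl}{\widehat{\lambda}}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}
\newenvironment{known}[1]{\par\medskip\noindent\textbf{Theorem #1.}\ \itshape}{\par\medskip}
\newenvironment{proof}{\par\noindent\textsc{Proof. }}{\hspace*{\fill}$\boxtimes$\par\medskip}

\begin{document}

\title{Uniform simultaneous Diophantine exponents below $3/(2n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Badziahin's bound for the uniform simultaneous exponent
$\hl_n(\xi)$ of a transcendental real number in terms of the dual
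exponent $\omega_k(\xi)$. If $\omega_k(\xi)=k$ for a suitable $k$, his
estimate $\frac{3}{2n}+O(n^{-2})$ is lowered to
$\frac{1.4753}{n}+O(n^{-2})$. We also remove the restriction on
$\omega_k(\xi)$: for $n>5k$ the number $1/\hl_n(\xi)$ exceeds $n/2$ by
a quantity of order at least $\sqrt{kn}$, unless $\omega_k(\xi)$ is
close to $n/2$. As a consequence, $\limsup n\hl_n(\xi)<2$ for all
$S$-numbers.
\end{abstract}

{\footnotesize Math Subject Classification 2020: 11J13, 11J82}

\section{Introduction}

Throughout the paper $\xi$ is a transcendental real number. Its
{\it simultaneous exponent} $\lambda_n(\xi)$ is the supremum of those
$\lambda$ for which
$$
1\le |x_0|\le X,\qquad \max_{1\le i\le n}|x_0\xi^i-x_i|\le X^{-\lambda}
$$
is soluble in integers for arbitrarily large $X$. Asking for solubility
for all large $X$ defines the {\it uniform exponent} $\hl_n(\xi)$. The
{\it dual exponent} $\omega_n(\xi)$ is the supremum of those $\omega$
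for which $|P(\xi)|\le H(P)^{-\omega}$ holds for infinitely many
$P\in\ZZ[x]$ of degree at most $n$, where $H(P)$ is the largest modulus
of a coefficient of $P$. We usually omit $\xi$ from the notation.
Dirichlet's theorem gives $\hl_n\ge 1/n$ and $\omega_n\ge n$.

Davenport and Schmidt~\cite{DS} showed that, for any $\tau<1+1/\hl_n$,
infinitely many algebraic integers $\alpha$ of degree at most $n+1$
satisfy $|\xi-\alpha|<H(\alpha)^{-\tau}$. They also proved that
$\hl_n\le 1/\lfloor n/2\rfloor$, which Laurent~\cite{La} refined to
$1/\lceil n/2\rceil$. To our knowledge, the best published bound valid
for all $\xi$ and large $n$ is that of Po\"els and Roy~\cite{PR}.

\begin{known}{PR}
For $n\ge2$ one has $1/\hl_n\ge \frac n2+a\sqrt n+\frac13$, where
$a=\frac12(1-\log 2)\approx0.153$.
\end{known}

All these estimates are asymptotic to $2/n$. More can be said if one
knows $\omega_k$ for some $k<n$. The next statement is contained in
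Theorem~2.1 of Schleischitz~\cite{Sc}, and is useful when $\omega_k$ is
large.

\begin{known}{S}
For $1\le k\le n$ one has $1/\hl_n\ge\min\{\omega_k,\ n-k+1\}$.
\end{known}

Small values of $\omega_k$ were treated by Badziahin~\cite{Ba}. Put
$$
\delta_k:=\frac{k}{\omega_k+1-k},\qquad\mbox{so that}\quad 0\le\delta_k\le k.
$$

\begin{known}{B}
Let $\delta_k\ge1$. If $2k+1\le n<2k+1+\delta_k$ then
$\hl_n\le 1/(n-k)$. If $n\ge 2k+1+\delta_k$ then
$$
\frac1{\hl_n}\ge\max\left\{n-\left\lceil\frac{n-\delta_k-1}{2}\right\rceil,\
\left\lfloor\frac{n-\delta_k-1}{2}\right\rfloor+1+\delta_k\right\}.
$$
\end{known}

The right hand side is at most $(n+1+\delta_k)/2$. The best that
Theorem~B can give is $\hl_n\le\frac3{2n}+O(n^{-2})$, which needs
$k=n/3+O(1)$ and $\omega_k$ essentially equal to $k$. Our first result
is strictly stronger for all $n>2k+1+\delta_k$, and does not require
$\delta_k\ge1$.

\begin{theorem}\label{th1}
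Let $k\ge1$, $\omega_k(\xi)<\infty$ and $n>2k+1+\delta_k$. Then
$$
\hl_n(\xi)\le\frac{2}{n+1+\delta_k+y},
$$
where $y$ is the positive root of the equation
\begin{equation}\label{eqy}
(n-2k-1-\delta_k)\big((1+\delta_k)^2-y^2\big)=(n-2k)(n-2\delta_k)\,y.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor1}
If $\omega_k(\xi)=k$ for $k=\lfloor 4n/13\rfloor$, then
$$
\hl_n(\xi)\le\frac{c_0}{n}+O(n^{-2}),\qquad
c_0:=\frac{52}{9+\sqrt{689}}=1.4752\ldots
$$
\end{corollary}

If also $\omega_j=j$ for $j=\lfloor2n/3\rfloor$, a different choice of
$k$ brings the constant down to $1.383$; see Example~\ref{ex2}. We note
that the formal substitution $k=\delta_k=0$, $n=2$ in Theorem~\ref{th1}
returns the bound $(\sqrt5-1)/2$ of~\cite{DS}, which is sharp by a
theorem of Roy~\cite{Ro}.

The gain of Theorem~B over $n/2$ is at most $(k+1)/2$. It is roughly
halved when $\omega_k=k+1$, and is bounded when $\omega_k\ge1.01k$. Our
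second result has no hypothesis on $\omega_k$ and a gain of a larger
order.

\begin{theorem}\label{th2}
Let $k\ge1$ and $n\ge5k+1$. Let $\Delta$ be the positive root of
$2x^2+(3k+1)x=(k+1)(n+2)$. Then for every transcendental real $\xi$,
$$
\frac1{\hl_n(\xi)}\ge\min\left\{\left\lfloor\frac{n+\Delta}2\right\rfloor,\
\frac n2+\left|\omega_k(\xi)-\frac n2\right|\right\}.
$$
\end{theorem}

Here $\Delta\ge k+1$, $\Delta\asymp\sqrt{kn}$ and
$\Delta/2=\sqrt{(k+1)n/8}+O(k)$. Recall that $\xi$ is an $S$-number if
$\limsup\omega_k/k$ is finite, and a $T$-number if this upper limit is
infinite while all $\omega_k$ are finite.

\begin{corollary}\label{cor2}
Let $\theta=\limsup_{k\to\infty}\omega_k(\xi)/k$ and
$\gamma=\limsup_{n\to\infty}n\hl_n(\xi)$.
\begin{itemize}
\item[(i)] If $\theta=1$ then $\gamma\le c_0$.
\item[(ii)] If $\theta<\infty$ then
$\gamma\le 2-2/\big(3+\sqrt{1+4\max\{\theta,2\}}\,\big)<2$.
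\item[(iii)] If $\gamma=2$ then $\xi$ is a $T$-number and
$\liminf_{k\to\infty}\omega_k(\xi)/k=1$.
\end{itemize}
\end{corollary}

One would like to have $\hl_n\le(2-c)/n$ for all $\xi$, with an absolute
$c>0$. We do not prove this. Theorem~\ref{th2} leaves open the case
where $\omega_k$ stays close to $n/2$ for all $k$ between a small
multiple of $n$ and $n/5$. Nor do we claim that $c_0$ is optimal.

\medskip
{\bf Remark.} From~\cite{Ba} we take the lattices of polynomials
orthogonal to the shifts of a minimal point, and the plan of following
their shortest vectors. There one looks at a single moment when the
shortest vector is lost. The new step behind Theorem~\ref{th1} is to
compare two consecutive such moments. The resulting inequality resembles
those of Marnat and Moshchevitin~\cite{MM}. For Theorem~\ref{th2} we
apply the Hankel matrix argument of Badziahin and
Bugeaud~\cite[Section~4]{BB} in a smaller dimension, and feed
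Theorem~S into it.

\section{Notation}

We fix $\xi$ and $n\ge3$, put $N:=n+2$, and fix a real number
$$
T>1+1/\hl_n,
$$
which is chosen separately in each proof. Note that $T>2$. Implied
constants may depend on $\xi$, $n$ and the fixed real parameters, but not
on points, polynomials or indices. We write $U\lesssim V$ for
$U\le V+O(1)$.

For a non-zero $\vz=(z_0,\ldots,z_l)\in\ZZ^{l+1}$ with $1\le l\le n$, let
$\|\vz\|$ be its supremum norm and put
$$
L(\vz):=\max_{1\le i\le l}|z_0\xi^i-z_i|,\qquad t(\vz):=-\log L(\vz),
\qquad q(\vz):=\log\|\vz\|+t(\vz).
$$
As in~\cite{Ba}, $\vz^{(i,m)}:=(z_i,\ldots,z_{i+m})$. We identify a
polynomial with the vector of its coefficients. For $P=\sum a_ix^i$ of
degree at most $l-m$ we set
$$
P*_m\vz:=\sum_i a_i\vz^{(i,m)}.
$$
The coordinates of this vector are the scalar products
$P\cdot\vz^{(j,l-m)}$, $0\le j\le m$.

For a non-zero $P\in\ZZ[x]$ of degree at most $n$ we put
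$$
h(P):=\log H(P),\qquad u(P):=\log\big(H(P)/|P(\xi)|\big).
$$
Both functions are bounded below. By Gelfond's inequality they are
additive on products, up to $O(1)$. The definition of $\omega_\ell$ gives
\begin{equation}\label{eqW}
u(P)\lesssim W h(P)\qquad\mbox{if }\deg P\le\ell\mbox{ and }W>\omega_\ell+1.
\end{equation}
If $F,G\in\ZZ[x]$ have no common root, then
\begin{equation}\label{eqres}
\min\{u(F),u(G)\}\lesssim(\deg G)\,h(F)+(\deg F)\,h(G).
\end{equation}
This is trivial if $F$ or $G$ is constant. Otherwise it follows from
$|\mathrm{Res}(F,G)|\ge1$, after the column of constant terms in the
Sylvester matrix is replaced by the values of the rows at $\xi$.

Let $(\vx_i)$ be the sequence of minimal points of
$(\xi,\ldots,\xi^n)$ in $\ZZ^{n+1}$, and put $t_i:=t(\vx_i)$,
$q_i:=q(\vx_i)$. We only use the standard facts that $\|\vx_i\|$ and
$t_i$ increase to infinity and that
$\hl_n=\liminf t_i/\log\|\vx_{i+1}\|$; see~\cite[Section~5]{PR}. Thus for
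large $i$,
\begin{equation}\label{eqmin}
q_{i+1}-t_{i+1}\le(T-1)t_i,\qquad q_i\le Tt_i.
\end{equation}

\section{Preparatory results}

The first two lemmata go back to~\cite{DS,La}; see also~\cite{BB,PR}. We
prove them in the form that we need.

\begin{lemma}\label{lem1}
Let $\vz\in\ZZ^{l+1}$ be non-zero and let $P$ be a real polynomial of
degree at most $l-m$.
\begin{itemize}
\item[(a)] $\|P*_m\vz\|\ll\|\vz\||P(\xi)|+H(P)L(\vz)$. If $m\ge1$, then
also $L(P*_m\vz)\ll H(P)L(\vz)$.
\item[(b)] If $P*_m\vz=\mathbf 0$ then $|P(\xi)|\ll H(P)e^{-q(\vz)}$.
\item[(c)] If $\vz^{(0,d)},\ldots,\vz^{(p-1,d)}$ are linearly
independent, then the integer vectors orthogonal to them form a lattice
of rank $d+1-p$ and covolume $\ll e^{q(\vz)-pt(\vz)}$.
\end{itemize}
\end{lemma}

\begin{proof}
The $j$-th coordinate of $P*_m\vz$ is
$z_0\xi^jP(\xi)+O(H(P)L(\vz))$, which gives (a). Taking $j=0$ and using
$\|\vz\|\ll|z_0|+L(\vz)$, we get (b). The covolume in (c) is at most the
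Euclidean norm of the wedge product of the $p$ vectors. Each of them is
within $O(L(\vz))$ of a multiple of $(1,\xi,\ldots,\xi^d)$, so this norm
is $\ll\|\vz\|L(\vz)^{p-1}$.
\end{proof}

The {\it rank} of a non-zero $\vz\in\ZZ^{l+1}$ is the least $r$ such that
$P*_{l-r}\vz=\mathbf 0$ for some non-zero $P\in\ZZ[x]$ of degree at most
$r$. Counting dimensions gives $1\le r\le l/2+1$. We fix a primitive such
$P$ and call it the {\it characteristic polynomial} of $\vz$.

\begin{lemma}\label{lem2}
Let $\vz\in\ZZ^{l+1}$ have rank $r$ and characteristic polynomial $P$.
Then
\begin{equation}\label{eqH}
rt(\vz)+(l+2-2r)h(P)\lesssim q(\vz)\lesssim u(P).
\end{equation}
Moreover, $P$ divides every $D\in\ZZ[x]$ with $\deg D\le l-r+1$ and
$D*_{r-1}\vz=\mathbf 0$.
\end{lemma}

\begin{proof}
The second inequality is Lemma~\ref{lem1}(b). As $r$ is minimal, the
vectors $\vz^{(j,l-r+1)}$, $0\le j<r$, are linearly independent. Their
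orthogonal lattice consists of the polynomials $D$ in the statement and
has rank $l+2-2r$. It contains $x^iP$ for $0\le i<l+2-2r$, and by Gauss's
lemma these form a basis. By homogeneity and compactness, the norm of
their wedge product is $\asymp H(P)^{l+2-2r}$. Now apply
Lemma~\ref{lem1}(c).
\end{proof}

In particular, if $u(P)\lesssim Wh(P)$ for a fixed $W>0$, then
\eqref{eqH} yields
\begin{equation}\label{eqHW}
rW\,t(\vz)\lesssim(W-l-2+2r)\,q(\vz).
\end{equation}
We denote the rank and the characteristic polynomial of $\vx_i$ by $r_i$
and $P_i$. Part (b) of the next lemma is a form
of~\cite[Lemma~1]{Ba}.

\begin{lemma}\label{lem3}
{\rm(a)} Every non-zero $P\in\ZZ[x]$ with $\deg P\le N-T$ satisfies
$u(P)\lesssim Th(P)$. {\rm(b)} For large $i$ one has $r_i\ge N-T$.
\end{lemma}

\begin{proof}
Let $1\le\ell\le N-T$. Then $1/\hl_n<T-1\le n-\ell+1$, so Theorem~S gives
$\omega_\ell\le1/\hl_n<T-1$. Hence (a) follows from~\eqref{eqW}.

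If $r_i<N-T$, then (a) and~\eqref{eqHW} give
$r_iTt_i\lesssim(T-N+2r_i)q_i$. Since $q_i\le Tt_i$, we obtain
$(N-T-r_i)q_i\lesssim0$. This can hold only for finitely many $i$.
\end{proof}

\section{Shortest vectors at consecutive records}\label{sec4}

Let $m\ge1$ be an integer and put
$$
M:=m+1,\qquad E:=n-2m=N-2M.
$$
We call a real number $K\ge1$ {\it admissible} for $m$ if
$$
Kt(\vz)\lesssim q(\vz)\qquad\mbox{for all non-zero }\vz\in\ZZ^{m+1}.
$$
This inequality is trivial when $t(\vz)\le0$. Every $K$ with
$1\le K<1+1/\lambda_m$ is admissible. In this section we assume that
\begin{equation}\label{eqass}
K\mbox{ is admissible for }m,\qquad K\le E,\qquad T<N-M.
\end{equation}
Consider the lattices
$$
\Lambda_i:=\{Q\in\ZZ[x]:\ \deg Q\le n-m,\ Q*_m\vx_i=\mathbf 0\}.
$$
For large $i$ we have $r_i\ge N-T>M$, so the vectors $\vx_i^{(j,n-m)}$,
$0\le j\le m$, are linearly independent. By Lemma~\ref{lem1}(c),
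$\Lambda_i$ has rank $E$ and covolume $\ll e^{q_i-Mt_i}$.

\begin{lemma}\label{lem4}
For large $i$ and any $v\ge q_i$ there is a non-zero $Q\in\Lambda_i$ with
$H(Q)\le e^s$ and $|Q(\xi)|\le e^{s-v}$, where $s=(v-Mt_i)/E+O(1)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem1}(b), the linear form $Q\mapsto Q(\xi)$ has norm
$\ll e^{-q_i}$ on the real span of $\Lambda_i$. Choose an orthonormal
basis of this span such that the form vanishes on the first $E-1$
vectors. Consider the box with half-sides $Z,\ldots,Z,Ze^{q_i-v}$. Its
points satisfy $H(Q)\ll Z$ and $|Q(\xi)|\ll Ze^{-v}$, and its volume is
$2^EZ^Ee^{q_i-v}$. Minkowski's theorem applies when $Z$ is a large
constant multiple of $e^{(v-Mt_i)/E}$.
\end{proof}

\begin{lemma}\label{lem5}
There is a constant $C_0$ with the following property. Let $Q\in\ZZ[x]$
satisfy $\deg Q\le n-m$, $H(Q)\le e^s$ and $|Q(\xi)|\le e^{s-v}$. If
$Q\notin\Lambda_j$, then
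$$
K(t_j-s)\le\max\{0,\,q_j-v\}+C_0.
$$
\end{lemma}

\begin{proof}
The integer point $\vz=Q*_m\vx_j$ is non-zero. Lemma~\ref{lem1}(a) gives
$$
t_j-s\lesssim t(\vz),\qquad\log\|\vz\|\lesssim s-t_j+\max\{0,q_j-v\}.
$$
Admissibility means that $(K-1)t(\vz)\lesssim\log\|\vz\|$. Combine these
three inequalities.
\end{proof}

Let $Q_i$ be a non-zero element of $\Lambda_i$ of least height, and put
$s_i:=h(Q_i)$. Lemma~\ref{lem1}(b) gives $q_i\lesssim u(Q_i)$. Since
$\xi$ is transcendental, this forces $s_i\to\infty$. On the other hand,
Lemma~\ref{lem4} with $v=q_i$ gives $Es_i\lesssim(T-M)t_i$. As $T-M<E$,
we have
\begin{equation}\label{eqts}
t_i-s_i\to\infty.
\end{equation}

We call an index $a$ a {\it record} if $s_j>s_a$ for all $j>a$. There are
infinitely many records. If $a<b$ are consecutive records, then
$s_b=\min_{j>a}s_j$.

\begin{proposition}\label{prop1}
Assume~\eqref{eqass}. All large consecutive records $a<b$ satisfy
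\begin{align}
q_b&\lesssim(T-K)t_b+Ks_b,\label{eqA}\\
(E-K)s_b+Mt_a&\lesssim q_b-Kt_b,\label{eqB}\\
(E-K)s_b&\lesssim(T-K-M)t_a.\label{eqC}
\end{align}
\end{proposition}

\begin{proof}
Let $j>a$. Then $Q_a\notin\Lambda_j$, so Lemma~\ref{lem5} applies to
$Q_a$ with $s=s_a$ and $v=q_a-O(1)$. By~\eqref{eqts} its left hand side
exceeds $C_0$ when $a$ is large. Hence
\begin{equation}\label{eq1}
q_a\lesssim q_j-Kt_j+Ks_a.
\end{equation}
From~\eqref{eqmin} and $K\ge1$ we also get
\begin{equation}\label{eq2}
q_{a+1}-Kt_{a+1}\le(T-K)t_a.
\end{equation}
Taking $j=a+1$ in~\eqref{eq1} proves~\eqref{eqA} for every large record.

Now put $v:=q_j-Kt_j+Ks_b+C$, where $C>C_0$ is a constant. By~\eqref{eq1}
and $s_a<s_b$, we may choose $C$ so that $v\ge q_a$. Let
$Q\in\Lambda_a$ and $s$ be given by Lemma~\ref{lem4}.

Suppose that $s<s_b$. Since $s_b\le s_j$, we have $Q\notin\Lambda_j$.
Lemma~\ref{lem5}, with $s_b$ in place of $s$, gives
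$$
K(t_j-s_b)\le\max\{0,\,K(t_j-s_b)-C\}+C_0.
$$
For large $a$ this is false, because $t_j-s_b\ge t_j-s_j\to\infty$ and
$C>C_0$. Therefore $s\ge s_b$, which means that
$$
(E-K)s_b+Mt_a\lesssim q_j-Kt_j\qquad\mbox{for all }j>a.
$$
The case $j=b$ is~\eqref{eqB}. The case $j=a+1$, together
with~\eqref{eq2}, is~\eqref{eqC}.
\end{proof}

Inequality~\eqref{eqC} implies $T\ge K+M$. This is essentially
Theorem~B, in the form indicated in the remark that follows it
in~\cite{Ba}. Using all three inequalities gives more.

\begin{lemma}\label{lem6}
Assume~\eqref{eqass} and put $A:=T-K$, $R:=E-K$. Let $K<M<A<\mu$, and
suppose that $\mu t_b\lesssim q_b$ for infinitely many records $b$. Then
$$
RA(\mu-A)\le K(\mu-K)(A-M).
$$
\end{lemma}

\begin{proof}
Take such a record $b$, and let $a$ be the previous record.
By~\eqref{eqA} we have $(\mu-A)t_b\lesssim Ks_b$. Using~\eqref{eqC}, then
\eqref{eqB} and~\eqref{eqA}, we obtain
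$$
\frac{RA}{A-M}\,s_b\lesssim Rs_b+Mt_a\lesssim(A-K)t_b+Ks_b
\lesssim\frac{K(\mu-K)}{\mu-A}\,s_b.
$$
It remains to let $s_b\to\infty$.
\end{proof}

\section{Relation between $\hl_n$ and $\delta_k$}

We deduce Theorem~\ref{th1} from the following statement, in which $M$
and $E$ are as in Section~\ref{sec4}.

\begin{proposition}\label{prop2}
Let $K$ be admissible for $m$, with $K<\min\{M,E\}$. Let $y_0$ be the
positive root of
$$
(E-K)(K^2-y^2)=E(N-2K)\,y.
$$
Suppose that $\omega_\ell<n/2$ for every positive integer $\ell<y_0$.
Then $1/\hl_n\ge(n+K+y_0)/2$.
\end{proposition}

\begin{proof}
Assume the contrary. Then we may take $T=(N+K+y)/2$ with $0<y<y_0$. Put
$$
A:=T-K,\qquad B:=N-2K,\qquad R:=E-K,
$$
so that
\begin{equation}\label{eqstar}
EBy<R(K^2-y^2).
\end{equation}
Since $B>E>K$, this implies $y<K$ and $y<R$. Directly from the
definitions,
$$
\begin{gathered}
2A=B+K+y,\qquad N-2A=K-y,\qquad N-T=A-y,\\
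2(A-M)=R+y,\qquad 2(N-M-T)=R-y.
\end{gathered}
$$
Hence~\eqref{eqass} holds, and $K<M<A<N/2$. Also $B/2<A<N-M-K<B$. By the
same identities and $E=K+R$, inequality~\eqref{eqstar} is equivalent to
\begin{equation}\label{eqcontr}
KB(A-M)<RA(K-y).
\end{equation}

{\bf Case 1.} Suppose that $Nt_b\lesssim2q_b$ for infinitely many records
$b$. Then Lemma~\ref{lem6} with $\mu=N/2$ contradicts~\eqref{eqcontr}.

{\bf Case 2.} Suppose that $Nt_b-2q_b\to+\infty$ along the records. We
show that infinitely many pairs of consecutive records $a<b$ satisfy
\begin{equation}\label{eqgoal}
A(K-y)\,t_a\lesssim KB\,s_b.
\end{equation}
Together with~\eqref{eqC}, this again contradicts~\eqref{eqcontr}.

For a record $b$ write $r=r_b$, $\eta=h(P_b)$ and $s=s_b$.
Lemma~\ref{lem2} gives
\begin{equation}\label{eq3}
N\eta+r(t_b-2\eta)\lesssim q_b.
\end{equation}
So $(N-2r)(t_b-2\eta)\to+\infty$. As $2r\le N$, every large record
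satisfies
$$
2r_b<N\qquad\mbox{and}\qquad t_b>2\eta.
$$

If $P_a$ divided $P_b$ for all large consecutive records, these primitive
polynomials of bounded degree would eventually be constant up to sign.
This is impossible, since $q_b\lesssim u(P_b)$. From now on we consider
only the infinitely many large pairs with $P_a\nmid P_b$.

For such a pair and any divisor $D$ of $P_b$ in $\ZZ[x]$, we claim that
\begin{equation}\label{eqclaim}
q_a\lesssim u(D)\quad\Longrightarrow\quad t_a\lesssim h(D).
\end{equation}
Indeed, $\deg D\le r_b\le n-r_a+1$ and $P_a\nmid D$. By Lemma~\ref{lem2},
the integer point $D*_{r_a-1}\vx_a$ is non-zero. By Lemma~\ref{lem1}(a),
its norm is $\ll e^{h(D)-t_a}$. This proves the claim, and the choice
$D=P_b$ gives
\begin{equation}\label{eq4}
t_a\lesssim\eta.
\end{equation}
Comparing~\eqref{eq3} with~\eqref{eqA}, we also find
\begin{equation}\label{eq5}
(K-y)\eta\lesssim Ks+(A-r)(t_b-2\eta).
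\end{equation}
If $r\ge A$, then~\eqref{eqgoal} follows from~\eqref{eq4},
\eqref{eq5} and $A<B$.

Let $r<A$. By Lemma~\ref{lem3}(b) we have $A-r\le y$. Write $P_b=DF$ and
$Q_b=DG$, where $D$ is a primitive greatest common divisor. Then $F$ and
$G$ are integer polynomials without a common root.

We first show that $\deg D\le N-T$. Otherwise $\deg F<A-(N-T)=y$, so our
hypothesis and~\eqref{eqW} give
$u(F)\lesssim\frac N2h(F)\lesssim\frac N2\eta$. Using $2q_a<Nt_a$,
\eqref{eq4} and~\eqref{eq3}, we get
$$
q_a\lesssim\tfrac N2\eta\lesssim q_b-\tfrac N2\eta
\lesssim u(P_b)-u(F)\lesssim u(D).
$$
Then~\eqref{eqclaim} yields $t_a\lesssim h(D)\lesssim s$. However,
\eqref{eqC} says that $2Rs\lesssim(R+y)t_a$, and $y<R$. For large $a$
this is a contradiction.

Thus Lemma~\ref{lem3}(a) applies to $D$ and gives
$u(D)\lesssim(N-M)h(D)$. Since $\deg G\le N-M$ and $\deg F\le r$,
inequality~\eqref{eqres} now gives
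$$
q_b\lesssim\min\{u(P_b),u(Q_b)\}\lesssim u(D)+\min\{u(F),u(G)\}
\lesssim(N-M)\eta+rs.
$$
By~\eqref{eq3} it follows that
$$
0<t_b-2\eta\lesssim s-\frac Mr\eta\le s-\frac KA\eta.
$$
We insert this into~\eqref{eq5} and use $A-r\le y$ to obtain
\begin{equation}\label{eq6}
\Big(K-y+\frac{yK}A\Big)\eta\lesssim(K+y)s.
\end{equation}

Put $\rho:=A/B\in(\frac12,1)$, so that $K+y=(2-1/\rho)A$. Since
$K/(K+y)\ge(K-y)/K$, we have
$$
K-y+\frac{yK}A\ge\frac{K-y}K\Big(K+\Big(2-\frac1\rho\Big)y\Big)
\ge\frac{K-y}K\,\rho\,(K+y).
$$
The last step holds because
$$
K+\Big(2-\frac1\rho\Big)y-\rho(K+y)
=(1-\rho)\Big(K-\frac{1-\rho}\rho\,y\Big)>0.
$$
So~\eqref{eq6} implies $\rho(K-y)\eta\lesssim Ks$. In view
of~\eqref{eq4}, this proves~\eqref{eqgoal}.
\end{proof}

\noindent\textsc{Proof of Theorem~\ref{th1}.} Khintchine's transference
inequality $\lambda_k\le(\omega_k-k+1)/k$ says that
$\lambda_k\le1/\delta_k$. Hence, for $0<\delta<\delta_k$, the number
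$K=1+\delta$ is admissible for $m=k$. It satisfies $K<\min\{M,E\}$.

We check the remaining hypothesis of Proposition~\ref{prop2}. It is void
if $y_0\le1$. If $y_0>1$, the equation for $y_0$ and $K<E$ give
$N-2K<(E-K)K$. Substituting $N=E+2k+2$, we get
$$
\delta E>2k+1+\delta^2>2k.
$$
Therefore $n-2k>2k/\delta_k=2(\omega_k+1-k)$, and so $\omega_k<n/2$. This
is enough, because $y_0<K<k+1$.

Now apply Proposition~\ref{prop2} and let $\delta\to\delta_k$. The
equation for $y_0$ turns into~\eqref{eqy}.\hspace*{\fill}$\boxtimes$

\section{Relation between $\hl_n$ and an arbitrary $\omega_k$}

Here we prove Theorem~\ref{th2}. Let $f(x)=2x^2+(3k+1)x-(k+1)N$ and
$x_0=(n+4)/5$. Since $n\ge5k+1$, we have
$$
f(k+1)=(k+1)(5k+1-n)\le0,\qquad f(x_0)=2(x_0-1)(x_0-k-1)\ge0.
$$
Hence $2\le k+1\le\Delta\le(n+4)/5$. In particular
$n-k+1\ge(n+\Delta)/2$, so for $\omega_k\ge n/2$ the theorem follows from
Theorem~S.

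Let $\omega_k<n/2$ and put
$$
m:=\max\Big\{\lfloor\omega_k\rfloor,\ \Big\lceil\frac{n-\Delta}2\Big\rceil\Big\}.
$$
It suffices to show that $\hl_n\le1/(n-m)$. Assume the contrary, so that
we may take $T<n-m+1=N-M$.

We have $1\le E\le\Delta$. The inequalities $E\le(n+4)/5$ and $f(E)\le0$
can be rewritten as
\begin{equation}\label{eq7}
2E\le m+2,\qquad E(E+2k+1)\le(k+1)(N-M).
\end{equation}
We claim that $K=E$ is admissible for $m$. Let $\vz\in\ZZ^{m+1}$ be
non-zero with $t(\vz)>0$, and let $r$ be its rank.

{\bf Case 1: $r\le k$.} Since $\omega_k<m+1$, we can use~\eqref{eqHW}
with $l=m$ and $W=m+2$. It gives $(m+2)t(\vz)\lesssim2q(\vz)$.
By~\eqref{eq7} we conclude that $Et(\vz)\lesssim q(\vz)$.

{\bf Case 2: $r\ge k+1$.} We have $r\le M<N-T$. By Lemma~\ref{lem3}(a) we
can use~\eqref{eqHW} with $l=m$ and $W=N-M>T$. It gives
$$
\frac{r(N-M)}{E-1+2r}\,t(\vz)\lesssim q(\vz).
$$
The coefficient on the left is non-decreasing in $r$. By~\eqref{eq7} it
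is at least $E$ when $r=k+1$. So again $Et(\vz)\lesssim q(\vz)$.

The claim is proved, and~\eqref{eqass} holds with $K=E$. Then~\eqref{eqC}
reads $0\lesssim(T-N+M)t_a$, which is false for large records $a$. This
finishes the proof of Theorem~\ref{th2}.\hspace*{\fill}$\boxtimes$

\section{Corollaries and examples}

\noindent\textsc{Proof of Corollary~\ref{cor1}.} For
$\delta_k=k=4n/13+O(1)$, the root of~\eqref{eqy} is
$y=\upsilon n/13+O(1)$, where $16-\upsilon^2=25\upsilon$. Thus
$\upsilon=(\sqrt{689}-25)/2$, and Theorem~\ref{th1} gives
$$
1/\hl_n\ge(17+\upsilon)n/26+O(1)=n/c_0+O(1).\eqno\boxtimes
$$

To allow $\omega_k$ to be slightly larger than $k$, we need one more
source of admissible numbers.

\begin{lemma}\label{lem7}
Let $k\le m<2k$ and $\omega_k+1<W\le m+2$. Put $p=m-k+1$. Then
$pW/(W+m-2k)$ is admissible for $m$.
\end{lemma}

\begin{proof}
Let $\vz\in\ZZ^{m+1}$ have rank $r$ and $t(\vz)>0$. We must show that
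$pWt(\vz)\lesssim(W+m-2k)q(\vz)$.

If $r<p$, then $r\le k$ and~\eqref{eqHW} applies. The result follows
because $(W-m-2+2r)/r$ is non-decreasing in $r$.

If $r\ge p$, the vectors $\vz^{(j,k)}$, $0\le j<p$, are linearly
independent. By Lemma~\ref{lem1}(c) and Minkowski's theorem, some
non-zero $P\in\ZZ[x]$ of degree at most $k$ is orthogonal to them and
satisfies $(2k-m)h(P)\lesssim q(\vz)-pt(\vz)$. Lemma~\ref{lem1}(b)
and~\eqref{eqW} give $q(\vz)\lesssim Wh(P)$. Eliminating $h(P)$ finishes
the proof.
\end{proof}

\noindent\textsc{Proof of Corollary~\ref{cor2}.} (i) Fix
$0<\epsilon<1/8$. For large $n$ take $k=\lfloor4n/13\rfloor$,
$m=\lfloor(1+\epsilon)k\rfloor$ and $W=\omega_k+2=k+o(k)$. By
Lemma~\ref{lem7} there is an admissible $K\le k$ with $K=k+o(k)$. We have
$K<\min\{M,E\}$, $y_0<k$ and $\omega_k<n/2$, so Proposition~\ref{prop2}
applies. Let $n\to\infty$ and then $\epsilon\to0$. The computation in the
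proof of Corollary~\ref{cor1} gives $\gamma\le c_0$.

(ii) Fix $\theta'>\max\{\theta,2\}$, and put
$$
\sigma=\frac1{2+\sqrt{1+4\theta'}},\qquad\kappa=\frac{1-\sigma}{2\theta'}.
$$
Then $2\sigma^2+3\kappa\sigma=\kappa$ and $\sigma<1/5$, whence
$\kappa<1/5$. For large $n$ and $k=\lfloor\kappa n\rfloor$ we have
$\Delta=\sigma n+O(1)$ and $\omega_k\le\theta'k\le(1-\sigma)n/2$.
Theorem~\ref{th2} gives $\gamma\le2/(1+\sigma)$. Now let $\theta'$
decrease to $\max\{\theta,2\}$.

(iii) Let $n$ run through a sequence with $n\hl_n\to2$, and put
$k=\lfloor\kappa n\rfloor$. For each fixed $\kappa\in(0,\frac15)$,
Theorem~\ref{th2} forces $\omega_k/n\to\frac12$. Hence all dual exponents
are finite and $\theta=\infty$. For each fixed $\kappa\in(0,\frac12)$,
Theorem~S eventually gives $\omega_k\le1/\hl_n$. Hence
$\liminf\omega_k/k\le1/(2\kappa)$, and we let $\kappa\to\frac12$.
\hspace*{\fill}$\boxtimes$

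\begin{example}
$\omega_1(\xi)=1$.
\end{example}

Theorem~\ref{th1} with $k=1$ gives
$$
\hl_5<0.2694,\qquad\hl_6\le\sqrt5-2<0.2361,\qquad\hl_7<0.2116.
$$
The best bounds in~\cite{Ba,PR} for such $\xi$ are $0.2807\ldots$,
$0.2444\ldots$ and $0.2152\ldots$ respectively.

\begin{example}\label{ex2}
$\omega_k(\xi)=k$ and $\omega_j(\xi)=j$, where $k=\lfloor2n/9\rfloor$ and
$j=\lfloor2n/3\rfloor$.
\end{example}

Here $\lambda_n\le\lambda_j=1/j$, so $q_i\ge jt_i$ for large $i$. Suppose
that $n$ is large and $1+1/\hl_n<T:=6.51\,n/9$. Then Lemma~\ref{lem6}
applies with $m=K=k$ and $\mu=j$. After division by $(n/9)^3$, its
conclusion becomes
$$
3\cdot4.51\cdot1.49\le2\cdot4\cdot2.51+o(1),
$$
which is false. Hence $\hl_n<1.383/n$ for all large $n$ for which the two
conditions hold.

\begin{example}
$\xi=\pi$.
\end{example}

Feldman's transcendence measure (see~\cite{Wa}) gives
$\omega_k(\pi)\le Ck\log(2k)$ with an absolute constant $C$. So
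$\omega_k(\pi)\le n/4$ for some $k\asymp n/\log n$. By Theorem~\ref{th2},
there is $c>0$ such that for large $n$,
$$
\frac1{\hl_n(\pi)}\ge\frac n2+\frac{cn}{\sqrt{\log n}}.
$$

\begin{thebibliography}{99}

\bibitem{Ba} D. Badziahin, Upper bounds for the uniform simultaneous
Diophantine exponents, Mathematika 68 (2022). We refer to the version
arXiv:2107.11134.

\bibitem{BB} D. Badziahin, Y. Bugeaud, On simultaneous rational
approximation to a real number and its integral powers, II, New York J.
Math. 26 (2020), 362--377.

\bibitem{DS} H. Davenport, W. M. Schmidt, Approximation to real numbers
by algebraic integers, Acta Arith. 15 (1969), 393--416.

\bibitem{La} M. Laurent, Simultaneous rational approximation to the
successive powers of a real number, Indag. Math. 14 (2003), 45--53.

\bibitem{MM} A. Marnat, N. Moshchevitin, An optimal bound for the ratio
between ordinary and uniform exponents of Diophantine approximation,
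Mathematika 66 (2020), 818--854.

\bibitem{PR} A. Po\"els, D. Roy, Simultaneous rational approximation to
successive powers of a real number, Trans. Amer. Math. Soc. 375 (2022),
6385--6415; arXiv:2109.14141.

\bibitem{Ro} D. Roy, Approximation to real numbers by cubic algebraic
integers I, Proc. London Math. Soc. 88 (2004), 42--62.

\bibitem{Sc} J. Schleischitz, On uniform approximation to successive
powers of a real number, Indag. Math. 28 (2017), 406--423;
arXiv:1603.09236.

\bibitem{Wa} M. Waldschmidt, Transcendence measures for exponentials and
logarithms, J. Austral. Math. Soc. Ser. A 25 (1978), 445--465.

\end{thebibliography}

\end{document}
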